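\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Hochschild homology and cohomology of $\ell^1$-algebras\\ of affine semigroups and convex cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{propn}[thm]{\sc Proposition}
\newtheorem{lemma}[thm]{\sc Lemma}
\newtheorem{coroll}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\sc Definition}
\newtheorem{eg}[thm]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\Halg}{\mathcal H^{\sf alg}}
\newcommand{\bd}{{\sf d}}
\newcommand{\id}{{\sf id}}
\newcommand{\ptp}{\mathbin{\widehat\otimes}}
\newcommand{\eps}{\varepsilon}
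\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\lin}{lin}

\begin{document}
\maketitle

\begin{abstract}
We determine, in all degrees, the simplicial homology and cohomology of $\ell^1(S)$ for every finitely generated subsemigroup $S$ of $\Z^d$ containing $0$. The Hochschild complex splits as a complex of Banach spaces, and if $S$ has no non-zero units its homology is the $\ell^1$-completion of the Hochschild homology of the toric ring $\C[S]$. The same holds for the weighted algebras with weight $e^h$, where $h$ is sublinear. The main step is a Hochschild--Kostant--Rosenberg theorem for the convolution algebra of any closed convex cone in $\R^d$. As applications we obtain a universal coefficient theorem for symmetric bimodules and a cohomological characterisation of $\Z_+^k$.
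\end{abstract}

\section{Introduction}
The Hochschild homology of a finitely generated commutative $\C$-algebra reflects the geometry of its spectrum. For a smooth algebra it consists of differential forms, by the Hochschild--Kostant--Rosenberg (HKR) theorem. For a singular one it is non-zero in infinitely many degrees \cite{AV}.

It is natural to ask how much of this survives completion to a Banach algebra. The first test cases are the convolution algebras $\ell^1(S)$ of \emph{affine semigroups}, that is, finitely generated subsemigroups of $\Z^d$ containing $0$. These are completions of the coordinate rings of affine toric varieties, which need not be smooth or even normal. The difficulty is one of uniformity. The simplicial chain complex of $\ell^1(S)$ is an $\ell^1$-sum of pieces indexed by $S$, and one must fill boundaries in all the pieces with a single bound on the norm.

Already $S=\Z_+$ required a series of papers. Vanishing of simplicial cohomology was proved in degree $2$ in \cite{DD}, in degree $3$ in \cite{GW}, and in all degrees $n\ge2$ in \cite{GJW}, which also treats certain other subsemigroups of $\R$. A K\"unneth formula then gave the answer for $\ell^1(\Z_+^k)$ and $L^1(\R_+^k)$ \cite{GLW,GLW2}. Totally ordered semigroups are studied in \cite{El}, and the semigroups of all integers beyond a given one in \cite{GPW}. Choi \cite{Ch} proposed that simplicial homology should govern cohomology with arbitrary symmetric coefficients, and carried this out for the Harrison cohomology of $\ell^1(\Z_+^k)$. A general affine semigroup is neither totally ordered by divisibility nor a product of such semigroups, and as far as we know it has been open whether its simplicial cohomology is even Hausdorff.

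In this paper we treat all affine semigroups, and allow any weight $e^h$ with $h:\R^d\to\R$ sublinear. Writing $A$ for the weighted $\ell^1$-algebra, we show that
\begin{itemize}
\item[$(i)$] the simplicial chain complex of $A$ splits, so that all the groups $\cH_n(A,A)$ and $\cH^n(A,A')$ are Banach spaces;
\item[$(ii)$] $\cH_n(A,A)$ is a finite direct sum of explicit $\ell^1$-spaces of differential forms attached to the faces of $S$, and if $S$ has no non-zero units it is the $\ell^1$-completion of the algebraic Hochschild homology of $\C[S]$;
\item[$(iii)$] if $S$ is replaced by any closed convex cone in $\R^d$, polyhedral or not, then simplicial homology consists of differential forms, and vanishes above degree~$d$.
\end{itemize}
Thus the Banach theory detects the singularities of a toric variety just as the algebraic theory does. Statement $(i)$ fails for finitely generated commutative semigroups without cancellation.

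We prove $(iii)$ first and deduce $(i)$ and $(ii)$ by rounding real points to lattice points. The results of \cite{GJW,GLW} are not used. An algebraic precursor of $(iii)$ is the theorem of \cite{CHWW} that the Hochschild homology of a normal toric ring turns into differential forms once dilations are inverted.

\subsection*{Overview of the paper}
The main results are Theorem~\ref{t:cone}, on cones, and Theorem~\ref{t:main}, on affine semigroups. Section~\ref{s:interp} provides an interpolation formula which shrinks chains at bounded cost; it is the source of the uniform estimates in Section~\ref{s:cones}. Section~\ref{s:loc} shows that the bounded errors caused by rounding do not affect homology, and Section~\ref{s:main} combines these results. Applications and the counterexample are in Section~\ref{s:appl}. The appendix proves the analogue of $(iii)$ for $L^1(C)$.

\section{Preliminaries and notation}
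\subsection{Semigroups, weights and complexes}
Except in Proposition~\ref{p:counter}, a \emph{semigroup} is a subset $S$ of an abelian group which contains $0$ and is closed under addition. Its group of units is $S^\times=S\cap(-S)$. We write $x\le y$ if $y-x\in S$, and $[x,y]$ or $[x,y]_S$ for the order interval. A \emph{cone} is a closed convex cone in a finite-dimensional real vector space, regarded as a discrete semigroup. It is \emph{pointed} if its only unit is $0$.

Let $S\subseteq\R^d$ and let $h:\R^d\to\R$ be sublinear; note that $h$ is Lipschitz. We write $\ell^1(S,h)$ for the convolution algebra with norm $\sum_s|f(s)|e^{h(s)}$.

We use the notation of \cite{Ch} for the Hochschild complex $\cC_n(A,M)=M\ptp A^{\ptp n}$, its boundary $\bd=\sum(-1)^j\partial_j$, and its homology $\cH_n(A,M)$; see \cite{He} for background. If $A=\ell^1(S,h)$, then $\cC_n(A,A)$ is the $\ell^1$-space on tuples $(x_0,\dots,x_n)\in S^{n+1}$ with weight $\exp\sum h(x_i)$. The $x_i$ are the \emph{entries} of the tuple, and their sum is its \emph{multidegree}. The boundary preserves multidegree. A subscript $W$ (or $s$) denotes the direct summand with multidegrees in the set $W$ (or equal to $s$). We write $\Halg_n(S)$ for the algebraic Hochschild homology of $\C[S]$ with coefficients in itself.

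All complexes vanish in negative degrees. A \emph{quasi-isomorphism} is a chain map which is bijective on homology. A Banach complex is \emph{split} if its spaces of cycles and boundaries are closed and complemented. The following facts are standard.

\begin{lemma}\label{l:ban}
Let $f:X_*\to Y_*$ be a bounded chain map between Banach complexes.
\begin{itemize}
\item[$(a)$] $f$ is a quasi-isomorphism if and only if its adjoint is.
\item[$(b)$] If $H_n(f)$ is bijective and $H_n(Y)$ is Hausdorff, then $H_n(f)$ is an isomorphism of Banach spaces.
\item[$(c)$] If every $X_n$ and every $H_n(X)$ is isomorphic to a space $\ell^1(I)$, then $X_*$ is split.
\end{itemize}
\end{lemma}
\begin{proof}
For $(a)$, apply the Hahn--Banach and closed range theorems to the mapping cone. In $(b)$, $H_n(X)$ injects continuously into a Hausdorff space, and the open mapping theorem applies. For $(c)$, suppose inductively that the cycles $Z_n$ are complemented in $X_n$. By the lifting property of $\ell^1$-spaces, $Z_n\to H_n$ splits, so the boundaries $B_n$ are complemented in $X_n$. Hence $B_n$ has the lifting property, $X_{n+1}\to B_n$ splits, and $Z_{n+1}$ is complemented.
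\end{proof}

\subsection{Nerves}
Let $BG$ be the nerve of an abelian group $G$. An $n$-simplex $\langle y_0,\dots,y_n\rangle$ is an element of $G^{n+1}$ modulo simultaneous translation. We also write it as $(x_1,\dots,x_n)$, where $x_i=y_i-y_{i-1}$. Its \emph{edges} are the elements $y_j-y_i$ with $i\le j$. For $0\in E\subseteq G$, let $NE$ be the simplicial subset of simplices all of whose edges lie in $E$. Simplices can be added, and
\begin{equation}\label{e:sum}
NE+NF\subseteq N(E+F).
\end{equation}
We write $\C[Y]$ for the unnormalised chain complex of a simplicial set $Y$. Forgetting the entry $x_0$ identifies the tuples of multidegree $s$ with the simplices of $N[0,s]$. Thus $\Halg_*(S)_s$ is the homology of $\C[N[0,s]]$, and $\cC_*(A,A)_s$ is a completion of this complex.

If $G$ is a real vector space, the \emph{HKR map}
\[
\chi(x_1,\dots,x_n)=\frac1{n!}\,x_1\wedge\dots\wedge x_n\in{\textstyle\bigwedge^n}(G\otimes_\R\C)
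\]
satisfies $\chi\bd=0$. It sends the cycle $\sum_\sigma{\rm sgn}(\sigma)(x_{\sigma1},\dots,x_{\sigma n})$ to $x_1\wedge\dots\wedge x_n$; we call these the \emph{alternating cycles}.

For $y,y'\in G^{n+1}$ the \emph{prism} $P(y',y)=\sum_i(-1)^i\langle y_0',\dots,y_i',y_i,\dots,y_n\rangle$ satisfies
\begin{equation}\label{e:prism}
\langle y\rangle-\langle y'\rangle=\bd P(y',y)+\sum_j(-1)^jP(\partial_jy',\partial_jy).
\end{equation}

We also use the Eilenberg--Zilber theorem \cite[\S8.5]{We}: the Alexander--Whitney map $AW$ and the shuffle map $\nabla$ are inverse homotopy equivalences between $\C[Y_0\times\dots\times Y_l]$ and $\C[Y_0]\otimes\dots\otimes\C[Y_l]$, with natural homotopies. By naturality all these maps are given in each degree by fixed finite combinations of simplicial operators applied to the factors. They are therefore bounded for any weighted $\ell^1$-norms on the factors in which simplicial operators are contractive.

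\subsection{Inverting an element}\label{ss:double}
Given a homomorphism $A\to B$, let $\Br_q(B,A,B)=B\ptp A^{\ptp q}\ptp B$ be the two-sided bar complex, and form the double complex
\[
D_{pq}(A,B)=\cC_q\bigl(A,\Br_p(B,B,B)\bigr).
\]
Its rows ($q$ fixed) are $\Br_*(B,B,B)\ptp A^{\ptp q}$. After a cyclic permutation of the factors, its columns are $B^{\ptp p}\ptp\Br_*(B,A,B)$. Multiplication in $B$ augments the rows and the columns, and this gives chain maps
\begin{equation}\label{e:double}
\cC_*(A,B)\longleftarrow\Tot D(A,B)\longrightarrow\cC_*(B,B).
\end{equation}
If $B$ is unital, the augmented rows are contractible and the left-hand map is a quasi-isomorphism.

For $A=\ell^1(S,h)$ and $a\in S$, let $A_a=\bigcup_{k\ge0}a^{-k}A$, where $a^{-k}A$ is the weighted $\ell^1$-space on $S-ka$. This is an algebra. A tensor product involving $A_a$ means the union over $k$ of the corresponding tensor products of Banach spaces.

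\begin{lemma}\label{l:invert}
For any set $W$ of multidegrees, $\cC_*(A,A_a)_W\to\cC_*(A_a,A_a)_W$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The augmented complex $\Br_*(a^{-k}A,A,a^{-k}A)\to a^{-2k}A$ is isomorphic to the bar resolution of $A$, so it has a bounded contraction. Taking unions, the augmented columns of $D(A,A_a)$ are exact. So are those of $D(A_a,A_a)$, since $A_a$ is unital. Hence both maps in \eqref{e:double} are quasi-isomorphisms for both double complexes. The inclusion $D(A,A_a)\to D(A_a,A_a)$ commutes with these maps and induces the identity on $\cC_*(A_a,A_a)$ at the right-hand end. It therefore induces a quasi-isomorphism at the left-hand end. Finally, pass to the summand indexed by~$W$.
\end{proof}

\section{An interpolation formula}\label{s:interp}
In degrees at most $n$, the chain map induced by a simplicial map into $BG$ depends on that map polynomially, up to homotopy. This is a chain-level form of the classical fact that high cross-effects vanish in low degrees on connected simplicial objects (cf.\ \cite{DP}). What matters here is that we can control both the norm and the support of the homotopy.

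\begin{lemma}\label{l:interp}
Let $f,g:Y\to BG$ be simplicial maps and let $n\ge1$. Then, in degrees at most $n$,
\[
\sum_{j=0}^{n+1}(-1)^j\binom{n+1}j(f+jg)_*=\bd H+H\bd,
\]
where $H(y)$ is a finite integer combination of simplices
\[
\alpha_0f(y)+\alpha_1g(y)+\dots+\alpha_lg(y)\qquad(0\le l\le n+1).
\]
The coefficients and the simplicial operators $\alpha_i$ depend only on $n$ and the degree of $y$. In particular, if $f(y)\in NE$ and $g(y)\in NF$, then these simplices lie in $N(E+F+\dots+F)$, with $n+1$ copies of $F$.
\end{lemma}
\begin{proof}
For $I\subseteq\{1,\dots,n+1\}$ let $g_I:Y^{n+1}\to(BG)^{n+1}$ be $g$ in the coordinates belonging to $I$ and the zero map in the others. Put
\[
\Phi=\sum_I(-1)^{|I|}(f\times g_I)_*:\C[Y^{n+2}]\to\C[(BG)^{n+2}].
\]
By naturality, $\Phi\nabla=\nabla\circ\bigl(f_*\otimes(0_*-g_*)^{\otimes(n+1)}\bigr)$. Since $BG$ has only one vertex, $0_*-g_*$ vanishes in degree $0$. In a homogeneous elementary tensor of degree at most $n$, one of the last $n+1$ factors has degree $0$. Hence $\Phi\nabla=0$ in these degrees.

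Write $\id-\nabla AW=\bd H_0+H_0\bd$ with $H_0$ natural. Then $\Phi=\bd\Phi H_0+\Phi H_0\bd$ in degrees at most $n$. Now precompose with the diagonal of $Y$ and postcompose with addition $(BG)^{n+2}\to BG$. The last assertion follows from~\eqref{e:sum}.
\end{proof}

For a real vector space $V$ and $t\in\R$, let $t_*$ be the chain map of $\C[BV]$ induced by $x\mapsto tx$.

\begin{coroll}[Shrinking]\label{c:shrink}
Let $m>n\ge1$. There are rational numbers $c_0,\dots,c_n$ such that $\Gamma=\sum_{j=0}^nc_j(j/m)_*$ satisfies
\[
\id-\Gamma=\bd H+H\bd
\]
on $\C[BV]$ in degrees at most $n$. In each degree $H$ is a finite linear combination of linear maps $V^p\to V^{p+1}$, each of which preserves $N[0,s]_C$ for every cone $C\subseteq V$ and every $s\in C$. All the coefficients depend only on $m$ and $n$.
\end{coroll}
\begin{proof}
Apply Lemma~\ref{l:interp} with $f(x)=ix/m$ and $g(x)=x/m$, for $0\le i\le m-n-1$. The homotopies preserve $N[0,s]$ because $i+n+1\le m$. Up to these homotopies, $((i+n+1)/m)_*$ is a linear combination of its $n+1$ predecessors. Induction on $i$ gives the result.
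\end{proof}

\section{A Hochschild--Kostant--Rosenberg theorem for cones}\label{s:cones}
Let $C$ be a cone in a real vector space $V$ of dimension $d$, let $h:V\to\R$ be sublinear, and let $A=\ell^1(C,h)$.

\begin{defn}\label{d:forms}
Put $V^0=\{x\in C^\times:h(x)+h(-x)=0\}$, a linear subspace. For $s\in C$ put
\[
h_s(x)=h(x)+h(s-x)-h(s),\qquad B_s=\{x\in[0,s]:h_s(x)\le1\},
\]
and $V_s=(\lin[0,s])/V^0$. Let $\Omega^n_s=\bigwedge^n(V_s\otimes_\R\C)$, with the norm $\|\cdot\|_s$ whose unit ball is the absolutely convex hull of $\{x_1\wedge\dots\wedge x_n:x_i\in B_s\}$. The space of \emph{$n$-forms} is
\[
\Omega^n(C,h)=\Bigl\{(\alpha_s)_{s\in C}:\alpha_s\in\Omega^n_s,\ \sum_se^{h(s)}\|\alpha_s\|_s<\infty\Bigr\}.
\]
We regard $\Omega^*(C,h)$ as a complex with zero boundary.
\end{defn}

It is useful to introduce the epigraph cone and two of its elements:
\[
\hat C=\{(x,t)\in C\times\R:t\ge h(x)\},\qquad\hat s=(s,h(s)),\qquad\hat a=(0,1).
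\]
The projection to $V$ maps $[0,\hat s+\hat a]$ onto $B_s$ and $\hat C^\times$ onto $V^0$. Order intervals in a cone are compact modulo units, so $B_s$ has compact image in $V_s$. The function $h_s$ is non-negative, convex and zero at $0$, whence
\begin{equation}\label{e:edge}
\|x\|_s\le M+h_s(x)\qquad(M\ge1,\ x\in[0,Ms]).
\end{equation}
In particular $B_s$ spans $V_s$, and $\|\cdot\|_s$ is indeed a norm.

Define the \emph{excess} of a tuple $y=(x_0,\dots,x_n)$ of multidegree $s$ to be $\eps(y)=\sum h(x_i)-h(s)\ge0$. Then $\|y\|=e^{h(s)+\eps(y)}$ and $h_s(x_i)\le\eps(y)$. By \eqref{e:edge} we have $\|\chi y\|_s\le(1+\eps(y))^n$, so $\chi$ defines a bounded chain map $\cC_*(A,A)\to\Omega^*(C,h)$.

\begin{thm}\label{t:cone}
For every cone $C$, every sublinear $h$ and every $n\ge0$, the HKR map induces an isomorphism of Banach spaces $\cH_n(A,A)\cong\Omega^n(C,h)$. In particular $\cH_n(A,A)=0$ for $n>d$.
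\end{thm}

By Lemma~\ref{l:ban}$(b)$ it suffices to show that $\chi$ is a quasi-isomorphism.

\subsection*{The unweighted case}
Suppose that $h=0$ and, for the moment, that $C$ is pointed. Let $0\ne s\in C$ and $k=\dim V_s$. A \emph{frame} at $s$ consists of a basis $e_1,\dots,e_k$ of $V_s$ lying in $[0,s]$, with coordinate functionals $\xi_i$, together with linear functionals $\psi_i$ on $V_s$ such that
\[
|\xi_i|\le\psi_i\le4\quad\text{on }[0,s].
\]

\begin{lemma}\label{l:frame}
There is a frame at $s$, and one can even arrange that $\psi_i\le2$ on $[0,s]$.
\end{lemma}
\begin{proof}
As in Auerbach's lemma, choose $e_1,\dots,e_k\in[0,s]$ to maximise the absolute value of their determinant. Then $|\xi_i|\le1$ on $[0,s]$, so $|\xi_i|\le2$ on $[-s,s]=[0,s]-[0,s]$. Let $\Sigma$ be the compact convex set of functionals $\psi$ on $V_s$ which are non-negative on $C\cap V_s$ and satisfy $\psi(s)\le1$. Since $C$ is closed, $[-s,s]$ is the polar of $\Sigma\cup-\Sigma$. By the bipolar theorem $\xi_i=2t\psi'-2(1-t)\psi''$, with $\psi',\psi''\in\Sigma$ and $0\le t\le1$. Take $\psi_i=2t\psi'+2(1-t)\psi''$.
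\end{proof}

Fix a frame, let $\square$ be the closed unit cube in $\R_+^k$, and put $\beta(t)=\frac1{2k}\sum t_ie_i$ for $t\in\R^k$. Then $\beta(2\square)\subseteq[0,s]$.

\begin{lemma}\label{l:cube}
For each $n\ge1$ there are a chain map $\gamma:\C[N[0,s]]\to\C[N\square]$ and a homotopy $H$ on $\C[N[0,s]]$ such that $\id-\beta_*\gamma=\bd H+H\bd$ in degrees at most $n$. Both are finite combinations of linear maps on simplices, with coefficients depending only on $n$ and $k$.
\end{lemma}
\begin{proof}
Put $b=4n(n+2)$ and $m=2kb$. By Corollary~\ref{c:shrink} it is enough to treat $(j/m)_*$, for $0\le j\le n$, in place of the identity.

The linear map $U(x)=\sum_i\psi_i(x)e_i$ sends $[0,s]$ into $[0,4ks]$. Apply Lemma~\ref{l:interp} with $f=(j/m)\id$ and $g=(n/m)U$. The homotopy stays in $N[0,s]$, because $n+4kn(n+1)\le m$. So $f_*$ is homotopic to a fixed combination of the maps $(f+lg)_*$ with $1\le l\le n+1$. Now
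\[
f+lg=\beta\circ\eta,\qquad\text{where }\eta_i=(j\xi_i+ln\psi_i)/b .
\]
Since $j\le ln$, the frame inequalities give $0\le\eta_i\le1$ on $[0,s]$. Thus $\eta$ maps $N[0,s]$ into $N\square$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cone} when $h=0$]
Let $C$ be pointed. The multidegree $0$ is trivial and we ignore it. The simplicial set $T^k=N(\{0,1\}^k)$ is the $k$th power of the simplicial circle. Its $p$th homology has dimension $\binom kp$, and the alternating cycles show that $\chi$ maps this isomorphically onto $\bigwedge^p\C^k$. By the frame inequalities, $\beta:\bigwedge^p\C^k\to\Omega^p_s$ and its inverse are bounded in terms of $d$ alone. Hence the composite
\begin{equation}\label{e:tori}
\ell^1\text{-}\bigoplus_s\C[T^{\dim V_s}]\xrightarrow{\ \beta_*\ }\cC_*(A,A)\xrightarrow{\ \chi\ }\Omega^*(C,0)
\end{equation}
is a quasi-isomorphism. By Lemma~\ref{l:ban}$(a)$ it remains to show that the adjoint of the first map is injective on cohomology. This is clear in degree $0$.

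For $\langle y\rangle\in N\square$ and $\theta\in\R^k$, let $\fl{y+\theta}$ be the tuple obtained by adding $\theta$ to each vertex and rounding each coordinate down. Put
\begin{equation}\label{e:round}
R_\theta(y)=\langle\fl{y+\theta}\rangle\in T^k,\qquad
P_\theta(y)=P(\fl{y+\theta},y+\theta)\in\C[N(2\square)].
\end{equation}
Translating the tuple $y$ has the same effect as translating $\theta$. So, if ${\sf m}$ is an invariant mean on the discrete group $\R^k$, the formulas
\[
(R^*\varphi)\langle y\rangle={\sf m}_\theta\,\varphi(R_\theta y),\qquad
(P^*\varphi)\langle y\rangle={\sf m}_\theta\,\varphi(P_\theta y)
\]
are well defined for bounded cochains $\varphi$. The map $R^*$ is a contractive cochain map, and $P^*$ has norm at most $n$ on $n$-cochains. By \eqref{e:prism}, a bounded cocycle $\varphi$ on $N(2\square)$ satisfies
\[
\varphi|_{N\square}=R^*(\varphi|_{T^k})+\delta P^*\varphi .
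\]

Now let $(\varphi_s)$ be a bounded $n$-cocycle on $\cC_*(A,A)$, and suppose that the cocycles $\beta^*\varphi_s|_{T^k}$ have uniformly bounded primitives. By the last formula, so do the cocycles $\beta^*\varphi_s|_{N\square}$. By Lemma~\ref{l:cube} we have $\varphi_s=\gamma^*\beta^*\varphi_s+\delta H^*\varphi_s$, so the $\varphi_s$ have uniformly bounded primitives too. This proves the pointed case.

In general write $C=L\oplus C'$, with $L=C^\times$ and $C'$ pointed. If $s'$ is the component of $s$ in $C'$, then $N[0,s]=BL\times N[0,s']_{C'}$. Since the discrete group $L$ is amenable, $\ell^1(BL)$ is exact in positive degrees \cite{Jo}. By Lemma~\ref{l:ban}$(c)$ it is boundedly homotopy equivalent to $\C$. By the Eilenberg--Zilber theorem, the projections $\ell^1(N[0,s])\to\ell^1(N[0,s']_{C'})$ are homotopy equivalences, uniformly in $s$. They commute with $\chi$, and the argument above is unaffected if multidegrees are repeated.
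\end{proof}

\subsection*{The weighted case}
The simplices of $N[0,s]_C$ with excess at most $\eps$ are exactly the projections of the simplices of $N[0,\hat s+\eps\hat a]_{\hat C}$. We use this to reduce to simplices of small excess. The method is the variable subdivision familiar from the proof of excision in singular homology.

\begin{lemma}\label{l:small}
Every cycle in $\cC_n(A,A)$ is homologous to one supported on tuples of excess at most~$1$.
\end{lemma}
\begin{proof}
We may assume $n\ge1$. Take $\Gamma$ and $H$ from Corollary~\ref{c:shrink}, with $m=2n$. Their formulas commute with linear maps. Lifting simplices to $\hat C$, we see that $H$ and the face maps do not increase excess, while $\Gamma$ at least halves it.

Let $\nu(y)$ be the least integer $\nu\ge0$ with $\eps(y)\le2^\nu$, and put $\tilde Hy=\sum_{0\le i<\nu(y)}H\Gamma^iy$. Let $K\ge1$ bound the unweighted norms of $\Gamma$ and $H$. Then
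\[
\|\tilde Hy\|\le e^{h(s)}\bigl(Ke^{\eps(y)}+\nu(y)K^{\nu(y)}e^{\eps(y)/2}\bigr).
\]
Since $2^{\nu(y)}\le1+2\eps(y)$, the map $\tilde H$ is bounded. Moreover
\[
y-\bd\tilde Hy-\tilde H\bd y=\Gamma^{\nu(y)}y+\sum_j(-1)^j\sum_{\nu(\partial_jy)\le i<\nu(y)}H\Gamma^i\partial_jy ,
\]
and every tuple on the right has excess at most $1$. Replace the cycle $z$ by $z-\bd\tilde Hz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cone} in general]
Let $\hat A=\ell^1(\hat C)$, to which the unweighted case applies. When passing from $A$ to $\hat A$ we multiply the component of multidegree $s$ by $e^{h(s)}$, and when passing back we divide by this number.

Projection sends $N[0,\hat s+\hat a]$ to simplices of excess at most $1$, and it sends the unit ball of $\Omega^n_{\hat s+\hat a}$ onto that of $\Omega^n_s$. Hence $\chi:\cH_n(A,A)\to\Omega^n(C,h)$ is surjective.

Now let $z$ be an $n$-cycle with $\chi z=0$. By Lemma~\ref{l:small} we may assume that its tuples have excess at most $1$. For each $s$ choose a linear functional $\lambda_s\le h$ with $\lambda_s(s)=h(s)$, and lift the component $z_s$ along $x\mapsto(x,\lambda_s(x))$. For a tuple of $z_s$, the numbers $h(x_i)-\lambda_s(x_i)$ are non-negative and their sum is the excess. So the lifted entries lie in $\hat C-\hat a$, and we obtain a cycle $\hat z\in\cC_n(\hat A_{\hat a},\hat A_{\hat a})_W$, where $W=\{\hat s:s\in C\}$.

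In each multidegree, the entries of any chain of this complex lie in an order interval. Therefore $\chi$ is defined on each component, with values in the exterior algebra of $((V\times\R)/\hat C^\times)\otimes_\R\C$, and it kills boundaries. Our lifting maps $V^0$ into $\hat C^\times$, so $\chi\hat z=0$.

By Lemma~\ref{l:invert}, $\hat z$ is homologous to a cycle $z'$ in $\ell^1\text{-}\bigoplus_s\ell^1(N[0,\hat s+k\hat a])$ for some $k$. Then $\chi z'=0$, so $z'$ is a boundary by the unweighted case. Thus $\hat z=\bd w$, where the entries of $w$ lie in $\hat C-k'\hat a$ for some $k'$. The projection of $w$ has entries in $C$ and excess at most $(n+2)k'$. It therefore belongs to $\cC_{n+1}(A,A)$, and its boundary is~$z$.
\end{proof}

\section{Localisation for affine semigroups}\label{s:loc}
From now on $S\subseteq\Z^d$ is an affine semigroup with a fixed finite generating set, $h:\R^d\to\R$ is sublinear, and $A=\ell^1(S,h)$.

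A \emph{face} of $S$ is a subsemigroup $\sigma$ whose complement is an ideal (possibly empty). We recall some basic facts \cite[Ch.~2]{BG}. A face is generated by the generators that it contains; let $a_\sigma$ be their sum. Then $\Z\sigma=\sigma-\Z_+a_\sigma$, and $a_\sigma$ is an interior point of the cone $\R_+\sigma$ in $\R\sigma$. The group of units of this cone is $\R S^\times$. There is a linear functional $\phi_\sigma$ with integer coefficients which is zero on $\sigma$ and positive on $S\setminus\sigma$.

The next lemma is the usual prime filtration.

\begin{lemma}\label{l:filt}
For $a\in S$ there is a chain of ideals $a+S=I_0\subset\dots\subset I_l=S$ with $I_j\setminus I_{j-1}=c_j+\sigma_j$, where $c_j\in S$ and $\sigma_j$ is a face not containing $a$.
\end{lemma}
\begin{proof}
Ideals of $S$ satisfy the ascending chain condition, since $\C[S]$ is Noetherian. Given a proper ideal $I\supseteq a+S$, choose $c\in S\setminus I$ for which the ideal $J=\{x\in S:c+x\in I\}$ is maximal. If $x\in S\setminus J$, then by maximality $c+x$ gives the same ideal $J$. Hence $\sigma=S\setminus J$ is closed under addition, and so is a face. It does not contain $a$, and the ideal $I\cup(c+S)$ is the disjoint union of $I$ and $c+\sigma$. Now iterate.
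\end{proof}

For a face $\sigma$, restriction of functions makes $B=\ell^1(\sigma,h)$ a quotient algebra of $A$.

\begin{lemma}\label{l:face}
Given $\sigma$ and $n$, there is a number $L$ such that $\cC_*(A,B)_W$ is exact in degrees at most $n$ whenever $\phi_\sigma>L$ on $W$.
\end{lemma}
\begin{proof}
Choose a $\Z^d$-graded resolution $F_*\to\C[\sigma]$ by finitely generated free $\C[S]$-modules, and let $g_{qj}$ be the multidegrees of the generators of $F_q$. In multidegree $s$, the space $F_q$ has a basis indexed by $\{j:s-g_{qj}\in S\}$, and the differential is a submatrix of a fixed scalar matrix. So in each homological degree only finitely many matrices occur as $s$ varies. The same is true of the augmentation. The Moore--Penrose inverses of these matrices form a contracting homotopy of the augmented complex, bounded uniformly in $s$.

Since $h(s-g_{qj})-h(s)$ is bounded in $s$, this contraction extends to the completion $\hat F_*$, obtained by replacing each copy of $\C[S]$ by $A$. Thus $\hat F_*$ and $\Br_*(A,A,B)$ are both resolutions of $B$ by free Banach $A$-modules, with bounded contractions that preserve multidegree. The comparison theorem gives a bounded $A$-linear homotopy equivalence between them. Its maps and homotopies are built from the contractions, so they also preserve multidegree. Tensoring with $B$ over $A$, we get a homotopy equivalence
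\[
\Br_*(B,A,B)\simeq B\ptp_A\hat F_* .
\]

The multidegrees of $B\ptp_A\hat F_q$ lie in $\bigcup_j(g_{qj}+\sigma)$. Let $L$ exceed $\phi_\sigma(g_{qj})$ for all $q\le n$ and all $j$. It suffices to treat $W=\{\phi_\sigma>L\}$. Then $\Br_*(B,A,B)_W$ has a bounded contraction in degrees at most $n$. As $\phi_\sigma$ vanishes on $\sigma$, the columns of $D(A,B)_W$ are $B^{\ptp p}\ptp\Br_*(B,A,B)_W$, and these are exact in degrees at most $n$. Hence so is the total complex, which by \eqref{e:double} is quasi-isomorphic to $\cC_*(A,B)_W$.
\end{proof}

\begin{propn}\label{p:loc}
Given $a\in S$ and $n\ge0$, there is an integer $K\ge1$ such that, for every $W\subseteq Ka+S$, the inclusion
\[
\cC_*(A,A)_W\to\cC_*(A_a,A_a)_W
\]
is bijective on homology in degree $n$. The same holds for the subcomplexes of finitely supported chains.
\end{propn}
\begin{proof}
By Lemma~\ref{l:invert} and the long exact sequence, it suffices to show that $\cC_*(A,a^{-k}A/A)_W$ is exact in degrees at most $n+1$, for every $k$.

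By Lemma~\ref{l:filt}, the module $a^{-k}A/A$ has a finite filtration by coordinate subspaces, whose quotients are supported on the sets $c_j-ia+\sigma_j$ with $1\le i\le k$. Such a quotient is isomorphic, by translation, to $\ell^1(\sigma_j,h)$. The translation changes the multidegree $s\in W$ to $s+ia-c_j$. Since $a\notin\sigma_j$,
\[
\phi_{\sigma_j}(s+ia-c_j)\ge K-\phi_{\sigma_j}(c_j).
\]
So Lemma~\ref{l:face} applies to all the quotients if $K$ is large, and $K$ does not depend on $i$ or $k$.

For finitely supported chains, repeat the proofs of this proposition and of Lemmas~\ref{l:invert} and~\ref{l:face} without completing.
\end{proof}

\section{Simplicial homology of affine semigroup algebras}\label{s:main}
We first compute homology along one translate of a face. Fix a face $\tau$ and put
\[
a=a_\tau,\qquad V=\R\tau,\qquad C=\R_+\tau .
\]
Write $x\mapsto\bar x$ for the quotient map $\Z^d\to\Z^d/\Z\tau$, and $S/\tau$ for the image of $S$. Choose a rational linear projection $\pi=\pi_\tau:\R^d\to V$ with $\pi(S)\subseteq C$. To obtain one, add $M\phi_\tau(\cdot)a$ to any rational projection, where $M$ is a large integer.

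The subspace $V^0$ of Definition~\ref{d:forms} is the same for every face, namely
\[
V^0=\{x\in\R S^\times:h(x)+h(-x)=0\}.
\]

\begin{propn}\label{p:piece}
Fix $n$, let $K$ be as in Proposition~\ref{p:loc}, let $r\in Ka+S$, and put $W=r+\tau$. There is an isomorphism of Banach spaces
\[
\cH_n(A,A)_W\cong\bigoplus_{p+q=n}\Halg_p(S/\tau)_{\bar r}\otimes\Omega^q(C,h)_{\pi(W)} ,
\]
which takes multidegree $s$ to multidegree $\pi s$. The spaces $\Halg_p(S/\tau)_{\bar r}$ are finite-dimensional. For $s\in W$ the natural map $\Halg_n(S)_s\to\cH_n(A,A)_s$ is surjective, and it is bijective if $V^0=0$.
\end{propn}

\begin{proof}
Let $E=[0,\bar r]_{S/\tau}$. This set is finite, because $\phi_\tau$ is positive on the non-zero generators of $S/\tau$. Thus $\C[NE]$ is finite-dimensional in each degree, and its homology is $\Halg_*(S/\tau)_{\bar r}$. Since $x-\pi x$ depends only on $\bar x$,
\begin{equation}\label{e:hpi}
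|h(x)-h(\pi x)|\ \text{ is bounded on }\ \{x\in\Z^d:\bar x\in E\}.
\end{equation}
Note also that $\pi$ is injective on $W$ and that $\pi(W)\subseteq a+C$. In particular $[0,\pi s]_C$ spans $V$ for $s\in W$.

\smallskip\noindent{\bf Step 1: passing to the cone.}
Put $G=(\Z^d/\Z\tau)\times V$ and $u(x)=(\bar x,\pi x)$. Then $u:\Z^d\to G$ is an injective homomorphism. For $s\in W$, let $\cP_s$ be the weighted $\ell^1$-chain complex of $NE\times N[0,\pi s]_C\subseteq BG$, in which a simplex has the norm of its second component, regarded as a Hochschild chain of $\ell^1(C,h)$ of multidegree $\pi s$. Let $\cP$ be the $\ell^1$-sum of the $\cP_s$. By \eqref{e:hpi}, $u_*:\cC_*(A,A)_W\to\cP$ is a bounded chain map.

By the Eilenberg--Zilber theorem and Theorem~\ref{t:cone},
\[
\Theta=(\id\otimes\chi)\circ AW:\cP\longrightarrow\C[NE]\otimes\Omega^*(C,h)_{\pi(W)}
\]
is a bounded quasi-isomorphism. So $H_n(\cP)$ is the Banach space on the right-hand side of the proposition, and it is the $\ell^1$-sum of the spaces $H_n(\cP_s)$. Each $H_n(\cP_s)$ is spanned by finitely supported cycles, namely shuffle products of cycles of $NE$ with alternating cycles on small elements of $C$. By Lemma~\ref{l:ban}$(b)$, the first assertion will follow if $H_n(u_*)$ is bijective.

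\smallskip\noindent{\bf Step 2: rounding.}
Let $Q$ be a half-open fundamental parallelepiped for the lattice $\Z\tau$ in $V$, and normalise Lebesgue measure so that $Q$ has mass $1$. Each $y\in G$ is uniquely of the form $u(x)+(0,q)$ with $x\in\Z^d$ and $q\in Q$; write $x=\fl y$. Identifying $V$ with $0\times V$, define
\[
\rho\langle y_0,\dots,y_p\rangle=\int_Q\langle\fl{y_0+\theta},\dots,\fl{y_p+\theta}\rangle\,d\theta .
\]
The integrand takes finitely many values, and it depends only on the class of $\theta$ in the torus $G/u(\Z^d)\cong V/\Z\tau$. By invariance of Haar measure, $\rho:\C[BG]\to\C[B\Z^d]$ is a well-defined chain map. Clearly $\rho u_*=\id$.

We claim that $\rho$ extends to a chain map $\cP\to\cC_*(A_a,A_a)_W$. Consider a simplex of $\cP_s$, with entries $(w_i,t_i)\in E\times C$ for $0\le i\le p$, whose sum is $u(s)$. Regard any of its roundings as a tuple $(x_0,\dots,x_p)$ of multidegree $s$. Then
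\[
\bar x_i=w_i,\qquad\pi x_i-t_i\in Q-Q\qquad(0\le i\le p).
\]
By \eqref{e:hpi}, rounding changes the weight by a bounded factor.

It remains to check that $x_i\in S-ka$ for a fixed $k$. Choose once and for all a representative in $S$ of each element of $E$, and let $x_i'$ be the representative of $w_i$. Then $x_i-x_i'=\pi x_i-\pi x_i'$ belongs to $\Z\tau$ and lies within a bounded distance of $C$. Every point of $C$ lies within a bounded distance of $\tau$, as one sees by rounding the coefficients of the generators. Hence $x_i-x_i'\in\tau+F$ for a fixed finite set $F\subseteq\Z\tau$. Any $k$ with $F+ka\subseteq\tau$ will do, and the claim is proved.

Thus the inclusion of Proposition~\ref{p:loc} factors as
\[
\cC_*(A,A)_W\xrightarrow{\ u_*\ }\cP\xrightarrow{\ \rho\ }\cC_*(A_a,A_a)_W ,
\]
and $H_n(\rho)H_n(u_*)$ is bijective.

\smallskip\noindent{\bf Step 3: $H_n(\rho)$ is injective.}
By Step~1 it is enough to prove this in a single multidegree $s$. Put $t=\pi s$. The formula for $\Theta$ makes sense on $\C[NE\times BV]$, with values in $\C[NE]\otimes\Omega^*_t$.

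Moreover $\Theta u_*$ extends to a chain map on $\cC_*(A_a,A_a)_s$. Indeed, let $(x_0,\dots,x_p)$ have entries in $S-ka$, multidegree $s$ and excess $\eps$. Then $\bar x_i\in E$, and $\pi x_i+ka\in[0,Mt]_C$ with $M=1+(p+1)k$. By \eqref{e:edge}, \eqref{e:hpi} and the Lipschitz property of $h$, we have $\|\pi x_i\|_t\le\eps+O(1)$. So the image of the tuple under $\Theta u_*$ has norm $O((1+\eps)^p)$, whereas the tuple has norm $e^{h(s)+\eps}$.

For a simplex $\langle y\rangle$ of $NE\times BV$ put
\[
P'\langle y\rangle=\int_Q\Theta P\bigl(u\fl{y+\theta},\,y+\theta\bigr)\,d\theta .
\]
The prism lies in $\C[NE\times BV]$, and the integrand is a bounded Borel function with values in a finite-dimensional space. By \eqref{e:prism},
\[
\Theta-\Theta u_*\rho=\bd P'+P'\bd
\]
on finitely supported chains. So if $z$ is a finitely supported cycle of $\cP_s$ and $\rho z$ is a boundary, then $\Theta z$ is a boundary, and hence so is $z$. Every class in $H_n(\cP_s)$ has a finitely supported representative, so $H_n(\rho)$ is injective. Together with Step~2, this shows that $H_n(\rho)$ and $H_n(u_*)$ are both bijective.

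\smallskip\noindent{\bf Step 4: comparison with algebraic homology.}
Since $\rho$ preserves finiteness of support, the $n$th homology of $\cC_*(A_a,A_a)_s$ is spanned by finitely supported cycles. The two statements of Proposition~\ref{p:loc} now show that $\Halg_n(S)_s\to\cH_n(A,A)_s$ is surjective.

Suppose that $V^0=0$, and let $z$ be a finitely supported $n$-cycle which bounds in $\cC_*(A,A)_s$. Then $\Theta u_*z$ is a boundary. As $\pi$ is rational, $u_*z$ lies in $\C[NE\times B(\Q\tau)]$. On this complex $\Theta$ is a quasi-isomorphism, because the complex homology of the abelian group $\Q\tau$ is $\bigwedge^*(\Q\tau\otimes_\Q\C)$ and is spanned by alternating cycles \cite[V.6.4]{Br}. So $u_*z=\bd w$ for a finite chain $w$ in this complex, and $z=\bd\rho w$. The entries of $\rho w$ have their images in $E$, so they lie in $S+\Z\tau=S-\Z_+a$. By the last statement of Proposition~\ref{p:loc}, $z$ is zero in $\Halg_n(S)_s$.
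\end{proof}

Putting the faces together gives our main theorem.

\begin{thm}\label{t:main}
Let $S\subseteq\Z^d$ be an affine semigroup, let $h:\R^d\to\R$ be sublinear, and let $A=\ell^1(S,h)$.
\begin{itemize}
\item[$(i)$] The complex $\cC_*(A,A)$ is split. Each $\cH_n(A,A)$ is isomorphic to a space $\ell^1(I)$, and $\cH^n(A,A')$ is its dual.
\item[$(ii)$] For each $n$ there is a partition of $S$ into finitely many translates $r_i+\tau_i$ of faces such that, as Banach spaces,
\[
\cH_n(A,A)\cong\bigoplus_i\ \bigoplus_{p+q=n}\Halg_p(S/\tau_i)_{\bar r_i}\otimes\Omega^q(\R_+\tau_i,h)_{\pi_{\tau_i}(r_i)+\tau_i}.
\]
\item[$(iii)$] The space $\cH_n(A,A)$ is the $\ell^1$-sum of its components $\cH_n(A,A)_s$. Their dimensions are bounded in $s$, and each is a quotient of $\Halg_n(S)_s$. If $S^\times=0$, or more generally if $h(x)+h(-x)>0$ for all non-zero $x\in\R S^\times$, then
\[
\cH_n(A,A)=\ell^1\text{-}\bigoplus_{s\in S}\Halg_n(S)_s ,
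\]
where each summand carries its quotient norm.
\end{itemize}
\end{thm}
\begin{proof}
Fix $n$. For each face $\tau$ let $K_\tau$ be the integer given by Proposition~\ref{p:loc} for $a_\tau$. Call $r+\tau$ \emph{good} if $r\in K_\tau a_\tau+S$.

Every set $r+\sigma$, with $r\in S$ and $\sigma$ a face, is a finite disjoint union of good sets. Indeed $r+K_\sigma a_\sigma+\sigma$ is good. By Lemma~\ref{l:filt}, applied to the semigroup $\sigma$ and the element $K_\sigma a_\sigma$, its complement in $r+\sigma$ is a finite disjoint union of translates of proper faces of $\sigma$. Induction on the face proves the assertion.

Taking $r=0$ and $\sigma=S$, we deduce $(ii)$ from Proposition~\ref{p:piece}. In particular $\cH_n(A,A)$ is isomorphic to an $\ell^1$-sum of spaces of bounded dimension, and so to a space $\ell^1(I)$. Lemma~\ref{l:ban}$(c)$ gives $(i)$. Since the space of boundaries is closed, it is the $\ell^1$-sum of its components, and $(iii)$ follows from the last part of Proposition~\ref{p:piece}.
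\end{proof}

\section{Some applications and a counterexample}\label{s:appl}
\subsection*{Symmetric coefficients}
The work in \cite{Ch} was motivated by a universal coefficient spectral sequence from commutative algebra. Its Banach version holds for all the algebras above.

\begin{coroll}\label{c:uct}
Let $A$ be as in Theorem~\ref{t:cone} or Theorem~\ref{t:main}, and let $M$ be a unit-linked symmetric Banach $A$-bimodule. There is a spectral sequence of vector spaces
\[
E_2^{pq}=\Ext^p_A\bigl(\cH_q(A,A),M\bigr)\Longrightarrow\cH^{p+q}(A,M),
\]
and there is a corresponding one for each summand of the Hodge decomposition.
\end{coroll}
\begin{proof}
In both cases $\cC_*=\cC_*(A,A)$ is a split complex of projective Banach $A$-modules, and $\cC^*(A,M)=\Hom_A(\cC_*,M)$. Take the standard admissible resolution $M\to I^*$ by cofree modules $I^p=\mathcal L(A,X^p)$, and consider the double complex $\Hom_A(\cC_q,I^p)$. By projectivity its total cohomology is $\cH^*(A,M)$. On the other hand $\Hom_A(\cC_*,I^p)=\mathcal L(\cC_*,X^p)$. Because $\cC_*$ is split, the $q$th cohomology of this complex is $\Hom_A(\cH_q(A,A),I^p)$. This gives the stated $E_2$-term. The same argument applies to any direct summand of $\cC_*$ as a complex of Banach $A$-modules.
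\end{proof}

For example, suppose that $S$ is affine and $\C[S]$ is a complete intersection. As this ring is reduced, its cotangent complex has homology only in degree $0$, so its simplicial Harrison homology vanishes in degrees $2$ and above \cite[\S\S3.5, 4.5]{Lo}. By Theorem~\ref{t:main}$(iii)$ the same is true of $A$. The spectral sequence collapses, and the $n$th Harrison cohomology group of $(A,M)$ is $\Ext_A^{n-1}(\cH_1(A,A),M)$. This formula was obtained for $\ell^1(\Z_+^k)$ in \cite{Ch}.

\subsection*{Detecting singularities}
\begin{coroll}
Let $S$ be an affine semigroup with $S^\times=0$, and let $A=\ell^1(S,h)$. The following are equivalent:
\begin{itemize}
\item[$(a)$] $S\cong\Z_+^k$ for some $k$;
\item[$(b)$] $\cH^n(A,A')=0$ for all large $n$;
\item[$(c)$] $\cH^n(A,A')=0$ for one even and one odd positive integer $n$.
\end{itemize}
\end{coroll}
\begin{proof}
By Theorem~\ref{t:main}, $\cH^n(A,A')=0$ if and only if $\Halg_n(S)=0$. So $(a)$ implies $(b)$ by the algebraic HKR theorem, and $(b)$ trivially implies $(c)$.

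By \cite{AV}, a finitely generated commutative $\C$-algebra whose Hochschild homology vanishes in one even and one odd positive degree is smooth. Smoothness of $\C[S]$ at the maximal ideal spanned by $S\setminus\{0\}$ means that the number of irreducible elements of $S$ equals the rank of $\Z S$. These elements generate $S$, so $(c)$ implies $(a)$.
\end{proof}

\begin{eg}
Let $S\subseteq\Z_+$ be generated by coprime integers $p,q\ge2$. Then $\C[S]=\C[x,y]/(f)$ with $f=x^q-y^p$. By \cite{Wo}, $\Halg_*(S)$ is the homology of $\C[S]\otimes\bigwedge(dx,dy)\otimes\C[t]$, where $t$ has degree $2$ and boundary $df$. In degrees $n\ge2$ this is alternately the zeroth and the first Koszul homology of $(f_x,f_y)$ on $\C[S]$. Both are isomorphic to $\C[x,y]/(f_x,f_y)$, since $f\in(f_x,f_y)$. Therefore
\[
\dim\cH^n\bigl(\ell^1(S),\ell^\infty(S)\bigr)=(p-1)(q-1)\qquad(n\ge2).
\]
\end{eg}

\begin{eg}
Let $h$ be the support function of a non-empty compact convex set $\Delta\subseteq\R^d$. Then $A=\ell^1(\Z^d,h)$ is the algebra of normally convergent Laurent series on the Reinhardt set $\{z:(\log|z_1|,\dots,\log|z_d|)\in\Delta\}$. The only face is $\Z^d$ itself, so
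\[
\cH_n(A,A)\cong\Omega^n(\R^d,h)_{\Z^d},
\]
which vanishes exactly when $n>\dim\Delta$. For an annulus, with $h(x)=|x|$, the space $\cH_1(A,A)$ consists of the forms $\sum c_sz^s\,dz/z$ with $\sum|c_s|e^{|s|}/(1+|s|)<\infty$, and all higher groups are zero.
\end{eg}

\subsection*{The need for cancellation}
Finite generation alone does not make simplicial homology Hausdorff. In the following example we use multiplicative notation.

\begin{propn}\label{p:counter}
Let $T$ be the commutative monoid with generators $x,y,p,q,u$ and relations
\[
xp=xq,\qquad yp=yqu,\qquad xyu=xy .
\]
Then neither $\cH_1(\ell^1(T),\ell^1(T))$ nor $\cH^2(\ell^1(T),\ell^\infty(T))$ is Hausdorff.
\end{propn}
\begin{proof}
Let $w_j=xqu^j\otimes y$, which represents the K\"ahler differential $xqu^j\,dy$. Differentiate the second relation and multiply by $xu^j$. This gives
\[
[w_j]+xy\,dp=[w_{j+1}]+xy\,d(qu)
\]
in $\Halg_1(T)$. So $[w_{j+1}]-[w_j]$ does not depend on $j$, and $z_N=w_0-2w_N+w_{2N}$ is a boundary of norm $4$.

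The relations preserve the degree in $x$, the degree in $y$, and the joint degree in $p$ and $q$. Put $s=xyq$. Each divisor of $s$ which does not involve both $x$ and $y$ is uniquely of the form $cu^j$, with $c\in\{1,p,q,x,xq,y,yq\}$. Put $\nu(cu^j)=j$. Whenever $tt'$ is such a divisor, $\nu(tt')-\nu(t)-\nu(t')$ is $0$ or $1$.

Let $\varphi(j)=\max(0,N-|j-N|)$, and define a bounded cochain $f$ as follows. If $t_0t_1=s$, where $t_0$ involves $x$ and $t_1$ involves $y$, put
\[
f(t_0\otimes t_1)=-f(t_1\otimes t_0)=\varphi(\nu(t_0)+\nu(t_1)).
\]
Let $f$ be zero on all other pairs. Now consider the three terms of $f\bd(t_0\otimes t_1\otimes t_2)$, where $t_0t_1t_2=s$. If $x$ and $y$ occur in the same factor, all three vanish. Otherwise one vanishes, and the other two sum to $\varphi(j)-\varphi(j')$ with $|j-j'|\le1$. Thus $\|f\circ\bd\|\le1$.

Since $f(z_N)=-2N$, every chain with boundary $z_N$ has norm at least $2N$. By the open mapping theorem $\bd:\cC_2\to\cC_1$ does not have closed range, and therefore neither does its adjoint.
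\end{proof}

\appendix
\section{The algebra $L^1(C)$ of a convex cone}
The following result was proved for $C=\R_+^d$ in \cite{GLW2}. It applies, for instance, to the forward light cone and to the cone of positive semidefinite matrices.

\begin{thm}
Let $C\subseteq\R^d$ be a pointed cone with non-empty interior, and let $L=L^1(C)$ be its convolution algebra with respect to Lebesgue measure $\lambda$. Then $\chi$ induces an isomorphism from $\cH_n(L,L)$ onto the Banach space of measurable functions $\alpha:C\to\bigwedge^n\C^d$ with $\int_C\|\alpha(s)\|_s\,ds<\infty$. Here $\|\cdot\|_s$ is as in Definition~\ref{d:forms}, with $h=0$.
\end{thm}
\begin{proof}
Our homotopies produce singular measures, so we first enlarge the complex. Let $\cM_q=L\ptp M(C^q)$. This is the space of complex Borel measures on $C\times C^q$ which are absolutely continuous with respect to $\lambda\times\nu$ for some finite measure $\nu$. The face maps act by push-forward, and $\cM_*$ contains $\cC_*(L,L)$ as a subcomplex.

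In the same way, enlarge the double complex $D(L,L)$ of Section~\ref{ss:double} to $D'_{pq}=L^{\ptp(p+2)}\ptp M(C^q)$. This has augmentations to $\cM_*$ and to $\cC_*(L,L)$. All the augmented rows and columns of both double complexes are exact. Indeed, let $(e_i)$ be a contractive approximate identity of $L$. Inserting $e_i$ at the left end of the bar complex gives contractions $H_i$ with $\bd H_i+H_i\bd\to\id$ strongly. So every cycle $z$ is within $\|z\|/2$ of the boundary of a chain of norm at most $\|z\|$, and iteration shows that $z$ is a boundary. As in Lemma~\ref{l:invert}, it follows that $\cC_*(L,L)\to\cM_*$ is a quasi-isomorphism.

Now use the coordinates $(s,x_1,\dots,x_q)$, where $s$ is the multidegree. The absolute continuity condition is unchanged, and it is preserved by push-forward along Borel maps of $(x_1,\dots,x_q)$ which do not depend on $s$. The frame given by Lemma~\ref{l:frame} at an interior point $s_0$ is a frame at every $s\in[s_0,2s_0]$. Hence, up to a null set, $C$ has a countable Borel partition with a constant frame on each part.

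On each part, the maps $\beta_*$, $\gamma$ and $H$ of Lemma~\ref{l:cube} act on our measures by push-forward, with uniform bounds. So do the maps $R_\theta$ and $P_\theta$ of \eqref{e:round}, once they are averaged over $\theta\in\R^d/\Z^d$ with respect to Haar measure. By Lemma~\ref{l:cube} and \eqref{e:prism}, the map
\[
\beta_*:L^1(C)\otimes\C[T^d]\to\cM_*
\]
is surjective on homology. As in \eqref{e:tori}, $\chi\beta_*$ is a quasi-isomorphism onto the stated space of forms. Hence $\chi$ is a quasi-isomorphism, and Lemma~\ref{l:ban}$(b)$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} L.~L. Avramov and M.~Vigu\'e-Poirrier. Hochschild homology criteria for smoothness. {\em Internat. Math. Res. Notices}, 17--25, 1992.
\bibitem{Br} K.~S. Brown. {\em Cohomology of groups}. Springer, 1982.
\bibitem{BG} W.~Bruns and J.~Gubeladze. {\em Polytopes, rings, and $K$-theory}. Springer, 2009.
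\bibitem{Ch} Y.~Choi. Hochschild homology and cohomology of $\ell^1(\Z_+^k)$. {\em Q. J. Math.}, 61:1--28, 2010. arXiv:0709.3325.
\bibitem{CHWW} G.~Corti\~nas, C.~Haesemeyer, M.~E. Walker, and C.~Weibel. The $K$-theory of toric varieties. {\em Trans. Amer. Math. Soc.}, 361:3325--3341, 2009.
\bibitem{DD} H.~G. Dales and J.~Duncan. Second-order cohomology groups of some semigroup algebras. In {\em Banach algebras '97}, pages 101--117. de Gruyter, 1998.
\bibitem{DP} A.~Dold and D.~Puppe. Homologie nicht-additiver Funktoren. Anwendungen. {\em Ann. Inst. Fourier}, 11:201--312, 1961.
\bibitem{El} D.~P. Elliott. {\em Simplicial cohomology of totally ordered semigroup algebras}. PhD thesis, Newcastle University, 2012.
\bibitem{GJW} F.~Gourdeau, B.~E. Johnson, and M.~C. White. The cyclic and simplicial cohomology of $\ell^1(\mathbb N)$. {\em Trans. Amer. Math. Soc.}, 357:5097--5113, 2005.
\bibitem{GLW2} F.~Gourdeau, Z.~A. Lykova, and M.~C. White. The simplicial cohomology of $L^1(\R_+^k)$. In {\em Banach algebras and their applications}, Contemp. Math. Amer. Math. Soc., 2004.
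\bibitem{GLW} F.~Gourdeau, Z.~A. Lykova, and M.~C. White. A K\"unneth formula in topological homology and its applications to the simplicial cohomology of $\ell^1(\Z_+^k)$. {\em Studia Math.}, 166:29--54, 2005.
\bibitem{GPW} F.~Gourdeau, A.~Pourabbas, and M.~C. White. Simplicial cohomology of some semigroup algebras. {\em Canad. Math. Bull.}, 50:56--70, 2007.
\bibitem{GW} F.~Gourdeau and M.~C. White. Vanishing of the third simplicial cohomology group of $\ell^1(\Z_+)$. {\em Trans. Amer. Math. Soc.}, 353(5), 2001.
\bibitem{He} A.~Ya. Helemskii. {\em The homology of Banach and topological algebras}. Kluwer, 1989.
\bibitem{Jo} B.~E. Johnson. {\em Cohomology in Banach algebras}. Mem. Amer. Math. Soc. 127, 1972.
\bibitem{Lo} J.-L. Loday. {\em Cyclic homology}. Springer, 1992.
\bibitem{We} C.~A. Weibel. {\em An introduction to homological algebra}. Cambridge University Press, 1994.
\bibitem{Wo} K.~Wolffhardt. The Hochschild homology of complete intersections. {\em Trans. Amer. Math. Soc.}, 171:51--66, 1972.
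\end{thebibliography}

\end{document}
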